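\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\vu}{v_{\uparrow}}
\newcommand{\vd}{v_{\downarrow}}

\title{A short proof of the quantisation conditions\\
for the $q$-Toda and Toda$_2$ chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babelon, Kozlowski and Pasquier described the entire solutions of the Baxter
equations of the $q$-Toda and Toda$_2$ chains by Bethe equations coupled to
non-linear integral equations. We derive this description, its converse and the
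formula for the spectrum from two power series and their Wronskian. The original
statement omits a growth condition and is false without one. We prove it under a
condition which is also necessary, and we remove three of its other hypotheses.
\end{abstract}

\tableofcontents

\section{Introduction}

The $q$-Toda chain \cite{Ru} and the Toda$_2$ chain \cite{BKP1} are difference
analogues of the periodic quantum Toda chain. Their spectra are governed by two
Baxter equations exchanged by modular duality \cite{KLS,BKP2}. For the ordinary
Toda chain, the Baxter equation was solved with infinite determinants in
\cite{Gu,PG}. Kozlowski and Teschner \cite{KT} brought the resulting quantisation
conditions to the form predicted in \cite{NS}: Bethe equations coupled to a
non-linear integral equation (NLIE). Babelon, Kozlowski and Pasquier \cite{BKP}
did the same for the two deformed chains. They attach to the Baxter equations two
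meromorphic solutions $q_\pm$ and two $N$-tuples $\de,\tilde\de$. Their main
theorem \cite[\S3.3]{BKP} says that an entire solution is a multiple of
$q_+-\xi q_-$, that $\de=\tilde\de$, and that $\de$ solves the Bethe equations.
They also prove a converse and recover the spectrum from the NLIE.

This paper gives a short proof of these results. One correction is unavoidable.
Appendix C.2 of \cite{BKP} asserts that every joint solution is a combination of
$q_+$ and $q_-$ with elliptic coefficients. This is not so, and the theorem as
printed fails: the Toda$_2$ equations have an entire solution for \emph{every}
choice of the transfer matrix polynomials (Appendix~\ref{app:counter}, which also
treats $q$-Toda). We therefore ask that the solution grow at most exponentially
along one line. Every entire combination of $q_\pm$ with elliptic coefficients has
this property. So the condition follows from the conclusion of the theorem, and it
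keeps every solution to which the original argument applies.

The proof has two main steps. First, Cramer's rule writes a solution of one Baxter
equation in a basis of power series. The two coefficients solve the other
equation, and the growth condition forces them to be its power series solutions.
This gives the form of the solution and $\de=\tilde\de$. Second, the NLIE is the
Wiener--Hopf form of the Wronskian relation, and one algebraic identity passes
between that relation and the Baxter equation in both directions. We need no
infinite determinants, no self-dual Wronskian, and no study of the poles and
asymptotics of solutions of the NLIE. Three hypotheses of \cite{BKP} disappear:
that the $\de_k$ be distinct, the upper bound on the Toda$_2$ coupling, and the
condition on the position of the roots of the transfer matrix. As in \cite{BKP},
the integral form of the result requires contours that separate certain zeroes.
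Their existence is taken for granted there. We give an exact criterion for it,
and a form of the quantisation conditions that holds with or without them.

The closest earlier work, besides \cite{BKP}, is due to Sergeev \cite{Se05}; see
also \cite{KS,Se23}. He introduced the power series used here, factorised their
Wronskian into theta functions, and reduced the cancellation of poles to $N$
equations. He also noted that the general solution has four terms, two of which
grow too fast. In \cite{Se05,Se23} the combination $q_+-\xi q_-$ is an ansatz;
below it is deduced. The link between the Wronskian relation and the NLIE comes
from \cite{KT}, and was recently used for Heun's equation in \cite{BBRT}.
Recovering a transfer matrix from a Wronskian is a standard device, see
\cite{PS,KT}.

Section~\ref{sec:models} sets up the problem. Section~\ref{sec:solution} constructs
$q_\pm$, derives the NLIE and proves the quantisation conditions.
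Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:spectrum}
reconstructs the spectrum. Appendix~\ref{app:contour} discusses the contours and
Appendix~\ref{app:counter} the counterexamples. No result of \cite{BKP} is used.

\section{The models and their Baxter equations}\label{sec:models}

\subsection{The data of the two chains}

Fix $N\ge1$, a coupling $\kappa$, a total momentum $p_0$, and $\om_1,\om_2$ with
$\Im(\om_1/\om_2)>0$. Put $\Omega=\om_1+\om_2$, $\Lambda=\ii\om_1\Z+\ii\om_2\Z$ and
\[
p=\ee^{2\ii\pi\om_1/\om_2},\qquad \tilde p=\ee^{-2\ii\pi\om_2/\om_1},\qquad
g=\ee^{-\pi\kappa/(\om_1\om_2)},
\]
so that $|p|,|\tilde p|<1$. The $q$-Toda chain has $\sigma=(-\ii)^N$,
$\varkappa=1$ and
\begin{equation}\label{tq}
t_\tau(\la)=\prod_{k=1}^N2\sinh\frac{\pi}{\om_2}(\la-\tau_k),\qquad
\prod_{k=1}^N\ee^{-\pi\tau_k/\om_2}=\ee^{-\om_1p_0/2}.
\end{equation}
The Toda$_2$ chain has $\sigma=(-1)^N$, $\varkappa=\ee^{-p_0}$ and, with
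$\chi=(g^{2N}\ee^{p_0})^{\om_1}$,
\begin{equation}\label{t2}
t_\tau(\la)=\prod_{k=1}^N\big(\ee^{-2\pi\la/\om_2}-\ee^{-2\pi\tau_k/\om_2}\big),\qquad
\prod_{k=1}^N\ee^{-2\pi\tau_k/\om_2}=\ee^{-\om_1p_0}(1+\chi).
\end{equation}
Set $\rho=\varkappa g^{2N}$, $\alpha=\sigma(\varkappa g^N)^{\om_1}$ and
$\beta=\sigma^{-1}g^{N\om_1}$, so that $\alpha\beta=\rho^{\om_1}$. Exchanging
$\om_1$ and $\om_2$ defines $\tilde\alpha,\tilde\beta,\tilde\chi$, and also
$\tilde t_{\tilde\tau}$ with the constraint on its roots $\tilde\tau$.

In \cite{BKP}, $\om_1,\om_2$ are generic and $|\chi|,|\tilde\chi|<1$. We need only
the following consequences, where $n$ runs over the integers $\ge0$:
\begin{equation}\label{generic}
\begin{array}{lll}
q\text{-Toda:}&\ee^{\pi N(\ii\Omega-2\kappa)/\om_2}\ne p^{-n},&
\ee^{-\pi N(\ii\Omega+2\kappa)/\om_1}\ne\tilde p^{\,-n};\\[2pt]
\text{Toda}_2\text{:}&\chi\notin p^{\Z}\cup\{-1\},&
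\tilde\chi\notin\tilde p^{\,\Z}\cup\{-1\}.
\end{array}
\end{equation}

\subsection{The spectral problem}

The Baxter equations are
\begin{align}
t_\tau(\la)\,q(\la)&=\alpha\,q(\la-\ii\om_1)+\beta\,q(\la+\ii\om_1),\label{B1}\\
\tilde t_{\tilde\tau}(\la)\,q(\la)&=\tilde\alpha\,q(\la-\ii\om_2)
+\tilde\beta\,q(\la+\ii\om_2).\label{B2}
\end{align}
Let $\mathbb L=\sqrt{\om_1\om_2}\,\mathbb R$. This is the real axis in the physical
case $\om_2=\overline{\om_1}$. Call an entire function \emph{tempered} if it is
$O(\ee^{C|\la|})$ on each strip of finite width around $\mathbb L$, with $C$
depending on the strip. The problem is to find the $\tau,\tilde\tau$ for which
\eqref{B1}--\eqref{B2} have a non-zero tempered solution. The need for an
asymptotic condition was already pointed out in \cite{KLS,Se05}.

We shall use the variables
\[
z=\ee^{2\pi\la/\om_2},\qquad w=\ee^{-2\pi\la/\om_1}.
\]
Choose the square root with $0<\arg(\sqrt{\om_1\om_2}/\om_2)<\pi/2$. In a strip
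around $\mathbb L$ one has $\la=x\sqrt{\om_1\om_2}+O(1)$ with $x$ real, and
\begin{equation}\label{strip}
\ln|z|=c\,x+O(1),\qquad \ln|w|=-\tilde c\,x+O(1),\qquad c,\tilde c>0 .
\end{equation}
The Gaussians $\exp(\ii s\la^2/\om_1\om_2)$ with $s$ real are tempered.

\section{Solving the Baxter equations}\label{sec:solution}

\subsection{A basis of solutions}\label{sec:basis}

Write $f^\pm(\la)=f(\la\pm\ii\om_1)$. We regard $\ii\om_2$-periodic functions as
functions of $z$, and then $f^\pm(z)=f(p^{\pm1}z)$. Define
\[
\begin{array}{lll}
q\text{-Toda:}&\mu_+=(-1)^N\ee^{\om_1p_0/2-N\pi\la/\om_2},&
\mu_-=\ee^{-\om_1p_0/2+N\pi\la/\om_2};\\[2pt]
\text{Toda}_2\text{:}&\mu_+=z^{-N},&\mu_-=(-1)^N\ee^{-\om_1p_0},
\end{array}
\]
and
\[
h=\frac{\mu_+}{\mu_-}=(-1)^N\ee^{\om_1p_0}z^{-N},\qquad
a_\pm=\frac{t_\tau}{\mu_\pm},\qquad
b_\pm=\frac{\rho^{\om_1}}{\mu_\pm\,\mu_\pm^\pm},\qquad
r=\frac{\rho^{\om_1}}{\mu_-\,\mu_+^+}.
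\]
Thus $a_-=ha_+$, $r=hb_+$ and $b_-=hr^-$. The function $r$ is a constant times
$z^\nu$. For $q$-Toda, $\nu=0$ and $r$ is the first number in \eqref{generic}. For
Toda$_2$, $\nu=N$. Hence $b_\pm$ is a monomial of degree $N\pm\nu$ in $z^{\pm1}$,
and the only constant one is $b_-=\chi$ for Toda$_2$. Conditions
\eqref{tq}--\eqref{t2} say exactly that $a_+$ is a polynomial of degree $N$ in $z$
with
\begin{equation}\label{ends}
a_+(0)=1+b_+(0),\qquad a_-(\infty)=1+b_-(\infty).
\end{equation}

Each of these objects has a dual, marked by a tilde. For the duals the shift is by
$\ii\om_2$, the pair $(z,p)$ is replaced by $(w,\tilde p)$, and $\tilde\mu_\pm$ is
$\mu_\mp$ with $\om_1,\om_2$ exchanged. The only change is that Toda$_2$ now has
$\nu=-N$ and $\tilde b_+=\tilde\chi$. Our arguments cover all of
$\nu=0,\pm N$, so we give them once.

\subsubsection{Two power series}

Consider the two equations
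\begin{equation}\label{normal}
a_\pm\psi=\psi^\mp+b_\pm\psi^\pm .
\end{equation}
\emph{The upper equation has a solution $\psi_+$ which is entire in $z$, with
$\psi_+(0)\neq0$. Every solution which is meromorphic at $z=0$ is a constant
multiple of it. The same holds for the lower equation, with a solution $\psi_-$
and $1/z$ in place of $z$.}

\smallskip
Indeed, let $a_+=\sum\mathsf a_jz^j$, $b_+=\sum\mathsf b_jz^j$ and
$\psi=\sum c_nz^n$. By \eqref{ends}, the upper equation reads
\[
(1-p^n)(1-\mathsf b_0p^n)\,c_n
=p^n\sum_{j=1}^{2N}(\mathsf a_j-\mathsf b_jp^{n-j})\,c_{n-j}.
\]
By \eqref{generic}, the factor on the left vanishes only for $n=0$. So a solution
with finitely many negative powers starts at $n=0$ and is determined by $c_0$,
which is arbitrary. It obeys $|c_n|\le C|p|^n\max_{1\le j\le2N}|c_{n-j}|$. Hence
$c_nR^n$ is bounded for every $R$, and the series is entire. In the variable $1/z$
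the lower equation has the form of the upper one.

\subsubsection{The Wronskian and its zeroes}

Let $(z;p)=\prod_{n\ge0}(1-zp^n)$. For an $N$-tuple $\de$ with
\begin{equation}\label{sum}
\sum_{k=1}^N\de_k=\frac{\om_1\om_2}{2\pi}\,p_0,
\end{equation}
put $z_k=\ee^{2\pi\de_k/\om_2}$ and $\theta_\de=\prod_k(z_k/z;p)(pz/z_k;p)$. Then
\begin{equation}\label{tdelta}
\theta_\de=h\,\theta_\de^-,\qquad
t_\de=\mu_+\prod_k(1-z/z_k)=\mu_-\prod_k(1-z_k/z).
\end{equation}
We use two classical facts \cite[Chs.~XX, XXI]{WW}. First, a holomorphic function
$f\not\equiv0$ on $\Cx^*$ with $f=hf^-$ is a constant times $\theta_\de$, for some
$\de$ obeying \eqref{sum}. Second, Jacobi's transformation gives
\begin{equation}\label{jacobi}
\theta_\de=\tilde\theta_\de\prod_k\ee^{\ii B(\la-\de_k)},\qquad
B(\la)=\frac{\pi}{\om_1\om_2}
\Big(\la^2+\ii\Omega\la-\frac{\Omega^2+\om_1\om_2}{6}\Big).
\end{equation}

For any two functions $\psi_\pm$, the expression
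$D=\psi_+\psi_-^+-r\,\psi_+^+\psi_-$ satisfies
\begin{equation}\label{key}
D-hD^-=\psi_+\big(\psi_-^++b_-\psi_-^-\big)-h\,\psi_-\big(\psi_+^-+b_+\psi_+^+\big).
\end{equation}
For the two power series, the right side is $(a_--ha_+)\psi_+\psi_-=0$.

Moreover $D\not\equiv0$. Otherwise $f=\psi_+/\psi_-$ would satisfy $f=rf^+$, so
its divisor would be invariant under $z\mapsto pz$. As $f$ has no zeroes near $0$
and no poles near $\infty$, it would have neither in $\Cx^*$. Winding numbers then
give $\nu=0$, and the Laurent expansion gives $f=cz^n$ with $r=p^{-n}$. Finally
$\psi_+=cz^n\psi_-$ forces $n\ge0$, against \eqref{generic}.

We may therefore define $\de$, and scale $\psi_\pm$, by the \emph{Wronskian
relation}
\begin{equation}\label{Wr}
\psi_+\psi_-^+-r\,\psi_+^+\psi_-=\theta_\de .
\end{equation}
The dual relation defines $\tilde\de$. We fix the remaining scalings by
$\psi_+(z=0)=1$ and $\tilde\psi_-(w=\infty)=1$.

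\subsubsection{The solutions $q_\pm$}

Define
\[
\begin{array}{ll}
q\text{-Toda:}&e_\pm=g^{\mp\ii N\la}\exp\Big\{\dfrac{\pi N\la(\ii\la\mp\Omega)}
{2\om_1\om_2}-\dfrac{\ii p_0\la}{2}\Big\};\\[8pt]
\text{Toda}_2\text{:}&e_+=g^{-\ii N\la},\qquad
e_-=g^{\ii N\la}\exp\Big\{\dfrac{\pi N\la(\ii\la+\Omega)}{\om_1\om_2}\Big\}.
\end{array}
\]
These functions and their inverses are tempered, and they are symmetric in
$\om_1,\om_2$. Substitution gives
\begin{equation}\label{e}
\alpha\,e_+^-=\mu_-e_+,\qquad \beta\,e_-^+=\mu_+e_- .
\end{equation}
Let $W[f_1,f_2]=f_1f_2^+-f_1^+f_2$. If $\alpha E_+^-=\mu_+E_+$ and
$\beta E_-^+=\mu_-E_-$, then for every $\psi$
\begin{equation}\label{gauge}
t_\tau E_\pm\psi-\alpha(E_\pm\psi)^--\beta(E_\pm\psi)^+
=\mu_\pm E_\pm\big(a_\pm\psi-\psi^\mp-b_\pm\psi^\pm\big),
\end{equation}
and $W[E_+\psi_+,E_-\psi_-]=E_+E_-^+\theta_\de$. By \eqref{tdelta} and \eqref{e},
we can take $E_+=e_+/\theta_\de$ and $E_-=e_-/\theta_\de^-$. In the dual of
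\eqref{gauge} we can take $e_\pm$ themselves, by \eqref{e} with $\om_1,\om_2$
exchanged. So put
\[
y_+=\psi_+/\theta_\de,\qquad y_-=\psi_-/\theta_\de^-,\qquad
F_\pm=e_\pm y_\pm,\qquad G_\pm=e_\pm\tilde\psi_\pm .
\]
Then $F_\pm$ solve \eqref{B1}, the entire functions $G_\pm$ solve \eqref{B2}, and
\begin{equation}\label{WFG}
W[F_+,F_-]=\frac{e_+e_-^+}{\theta_\de},\qquad
\widetilde W[G_+,G_-]=e_+(\la)\,e_-(\la+\ii\om_2)\,\tilde\theta_{\tilde\de}.
\end{equation}
Since $\tilde\psi_\pm$ is $\ii\om_1$-periodic and $y_\pm$ is $\ii\om_2$-periodic,
the functions
\[
q_\pm=F_\pm\tilde\psi_\pm=y_\pm G_\pm
\]
solve both Baxter equations, and they are independent. Their poles lie in
$\de+\Lambda$. For large $n$, $q_\pm$ does have a pole at $\de_k\pm\ii n\Omega$,
because $\psi_\pm\tilde\psi_\pm$ does not vanish there.

These are the objects of \cite{BKP}. The determinants $K_\pm$ of that paper,
multiplied by the $p$-products that cancel their poles, solve \eqref{normal}. They
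are therefore multiples of $\psi_\pm$, and the Hill determinant is a multiple of
$\theta_\de/\theta_\tau$.

\subsection{The Wronskian relation as a non-linear integral equation}
\label{sec:nlie}

Let $\cC$ be a smooth simple closed curve going once round the cylinder
$\Cx/\ii\om_2\Z$. It cuts the cylinder into a part $\cB_+$ containing the end
$z=0$, which we keep on the left, and a part $\cB_-$. Call $\cC$ \emph{adapted} to
$\de$ if
\[
\cC\pm\ii\om_1\subset\cB_\pm,\qquad \de_k\pm\ii\om_1/2\in\cB_\pm .
\]
Call it \emph{separating} if, in addition, the zeroes of
$\psi_\pm(\la\mp\ii\om_1/2)$ lie in $\cB_\mp$. These are the properties of the
contour used in \cite[\S3.2]{BKP}; for their existence see
Appendix~\ref{app:contour}. The NLIE is
\begin{equation}\label{NLIE}
Y(\la)=\int_{\cC}K(\la-s)\ln\cV(s)\,\dd s,\qquad
\cV(\la)=1+\frac{\rho^{\om_1}\ee^{Y(\la)}}
{t_\de(\la-\frac{\ii\om_1}2)\,t_\de(\la+\frac{\ii\om_1}2)}\qquad(\la\in\cC),
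\end{equation}
where $\ln\cV$ is a continuous logarithm on the closed curve $\cC$, and
\[
K(\la)=\frac1{2\ii\om_2}\Big\{\coth\frac{\pi}{\om_2}(\la-\ii\om_1)
-\coth\frac{\pi}{\om_2}(\la+\ii\om_1)\Big\}.
\]
We also set
\begin{equation}\label{Phi}
\Phi(\la)=-\int_{\cC}\Big\{\coth\frac{\pi}{\om_2}
\Big(\la-s+\frac{\ii\om_1}2\Big)+1\Big\}\ln\cV(s)\,\frac{\dd s}{2\ii\om_2},
\qquad \cI=\Phi+\Phi^- .
\end{equation}
The dual contour lies in $\Cx/\ii\om_1\Z$ and has the end $w=0$ on its left. The
dual versions of \eqref{NLIE}--\eqref{Phi} are obtained by exchanging
$\om_1,\om_2$.

\smallskip
\emph{On a separating contour, \eqref{NLIE} has a solution such that}
\begin{equation}\label{v}
\psi_+=\vu\prod_k(pz/z_k;p),\qquad \psi_-^+=\vd\prod_k(z_k/z;p),
\end{equation}
\emph{where $\vu=\ee^{\Phi}$ on $\cB_+-\ii\om_1/2$ and $\vd=\ee^{-\Phi}$ on
$\cB_--\ii\om_1/2$.}

\smallskip
To see this, let $U\ni0$ be the Jordan domain in the $z$-plane bounded by the image
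of $\cC-\ii\om_1/2$. An adapted contour has $p\overline U\subset U$, $z_k\in U$ and
$z_k/p\notin\overline U$. Transport $Y$ and $\cV$ to $\partial U$. Then $\Phi$ is a
Cauchy integral, and the first equation in \eqref{NLIE} takes a simple form:
\begin{equation}\label{cauchy}
\Phi(z)=\oint_{\partial U}\Big(\frac1{\zeta-z}-\frac1\zeta\Big)
\ln\cV\,\frac{\dd\zeta}{2\ii\pi},\qquad
Y=\Phi^+-\Phi^-\quad\text{on }\partial U .
\end{equation}
Define $\vu,\vd$ by \eqref{v}. By \eqref{tdelta}, the Wronskian relation divided
by $\theta_\de$ is
\begin{equation}\label{Wv}
\vu\vd=1+\frac{\rho^{\om_1}\,\vu^+\vd^-}{t_\de\,t_\de^+}.
\end{equation}
As the contour is separating, $\vu$ is holomorphic and zero-free on $\overline U$,
and so is $\vd$ on $\mathbb P^1\setminus U$. Choose their logarithms, with
$\ln\vu(0)=0$, and let $\ln\cV=\ln\vu+\ln\vd$. Cauchy's formula gives
$\Phi=\ln\vu$ inside and $\Phi=-\ln\vd$ outside. With $Y=\Phi^+-\Phi^-$, equation
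\eqref{Wv} is then \eqref{NLIE}.

For $\tilde\Phi$ the Cauchy kernel is $1/(\zeta-w)$. It matches the normalisation
$\tilde\psi_-(\infty)=1$, and the argument is otherwise the same.

\subsection{The quantisation conditions}\label{sec:main}

The double sine function and the quantum dilogarithm are
\[
\mathcal S(\la)=\frac{(\ee^{-2\pi\la/\om_2};p)}
{(\tilde p\,\ee^{-2\pi\la/\om_1};\tilde p)},\qquad
\varpi(\la+\ii\Omega/2)=\ee^{-\ii B(\la)/2}\mathcal S(\la).
\]
Let $m_k$ be the multiplicity of $\de_k$ in $\de$ modulo $\Lambda$. Choose a point
$\la_k\in\de_k+\Lambda$ at which $\psi_+\tilde\psi_+\ne0$; for instance,
$\de_k+\ii n\Omega$ with $n$ large. The main result is the following.

\begin{quote}\itshape
The equations \eqref{B1}--\eqref{B2} have a non-zero tempered entire solution if
and only if $\tilde\de=\de$, modulo $\Lambda$ and permutations, and for some
$\xi\ne0$
\begin{equation}\label{quant}
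\frac{q_+(\la)}{q_-(\la)}=\xi+O\big((\la-\la_k)^{m_k}\big),\qquad k=1,\dots,N .
\end{equation}
The solution is then a constant multiple of $q_+-\xi q_-$.

Take the same representatives for $\de$ and $\tilde\de$, and let $\cC,\tilde\cC$ be
separating contours. If the $\de_k$ are distinct modulo $\Lambda$, then
\eqref{quant} is the system of Bethe equations
\begin{equation}\label{bethe}
\exp\Big\{\frac{\ii\pi N}{\om_1\om_2}\big(2\kappa\de_k-\epsilon\,\de_k^2\big)
+\cI(\de_k)+\tilde\cI(\de_k)\Big\}
\prod_{\ell=1}^N\frac{\varpi(\de_\ell-\de_k+\ii\Omega/2)}
{\varpi(\de_k-\de_\ell+\ii\Omega/2)}=\xi\,\ee^{\Omega p_0/2},
\end{equation}
where $\epsilon=0$ for $q$-Toda and $\epsilon=1$ for Toda$_2$.
\end{quote}

Two comments precede the proof.
\begin{itemize}
\item[i)] The factor $\ell=k$ in \eqref{bethe} stands for its limit, $-1$. The
factor $N$ in front of $\kappa$ is missing from the displayed Bethe equations in
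the arXiv text of \cite{BKP}, but it is present in the computation leading to
them.
\item[ii)] The equality $\de=\tilde\de$ holds for repeated roots as well. This case
was left open in \cite[\S3.3, remark iii)]{BKP}.
\end{itemize}

\paragraph{Step 1: a tempered solution is $C_+q_++C_-q_-$ with constant $C_\pm$.}
Let $q$ be a meromorphic solution of \eqref{B1}--\eqref{B2}. The Wronskian of any
two solutions of \eqref{B1} satisfies $\beta W^+=\alpha W$. So Cramer's rule gives
$q=F_+\phi_++F_-\phi_-$ with $\ii\om_1$-periodic coefficients
$\phi_+=W[q,F_-]/W[F_+,F_-]$ and $\phi_-=W[F_+,q]/W[F_+,F_-]$. By \eqref{e} and
\eqref{WFG}, the theta functions cancel:
\begin{equation}\label{cramer}
\phi_+=\frac1{e_+}\Big(q\,\psi_-^+-\frac{\beta}{\mu_-}\,q^+\psi_-\Big),\qquad
\phi_-=\frac1{e_-^+}\Big(q^+\psi_+-\frac{\alpha}{\mu_+^+}\,q\,\psi_+^+\Big).
\end{equation}
Insert $q=F_+\phi_++F_-\phi_-$ in \eqref{B2}, use the dual of \eqref{gauge}, and
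divide by $\tilde t_{\tilde\tau}$. The result is $F_+R_++F_-R_-=0$, where
\[
R_\pm=\phi_\pm-\frac{\phi_\pm(\la\mp\ii\om_2)+\tilde b_\pm\,\phi_\pm(\la\pm\ii\om_2)}
{\tilde a_\pm}
\]
is $\ii\om_1$-periodic. Since $W[F_+,F_-]\not\equiv0$, both $R_\pm$ vanish. Thus
$\phi_\pm$ solves the same equation as $\tilde\psi_\pm$.

Now let $q$ be entire and tempered. By \eqref{cramer}, $\phi_\pm$ are holomorphic
functions of $w\in\Cx^*$. Every value of $w$ is attained in one fixed strip around
$\mathbb L$, because $\ii\om_1$ is not parallel to $\mathbb L$. As $x\to+\infty$
in this strip, $z\to\infty$, so $\psi_-$ stays bounded and \eqref{cramer} gives
$\phi_+=O(\ee^{Cx})$. By \eqref{strip}, $\phi_+$ has at most a pole at $w=0$. Hence
$\phi_+=C_+\tilde\psi_+$. As $x\to-\infty$, $\psi_+$ stays bounded and
$w\to\infty$, so in the same way $\phi_-=C_-\tilde\psi_-$.

\paragraph{Step 2: $\de=\tilde\de$.}
Neither $q_+$ nor $q_-$ is entire, so $C_+C_-\neq0$ when $q\not\equiv0$. By
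\eqref{WFG},
\[
\widetilde W[q,G_-]=C_+\,e_+(\la)\,e_-(\la+\ii\om_2)\;\psi_+\,
\frac{\tilde\theta_{\tilde\de}}{\theta_\de},
\]
and the left side is entire. The divisor of $\tilde\theta_{\tilde\de}/\theta_\de$
is $\Lambda$-periodic, while $\psi_+$ has no zeroes near $z=0$. So this ratio has
no poles. Both theta functions have $N$ zeroes modulo $\Lambda$, hence
$\de=\tilde\de$.

\paragraph{Step 3: cancellation of the poles.}
Let $\de=\tilde\de$ and $q=q_+-\xi q_-$ with $\xi\ne0$. At $\la_k$ the function
$q_+$ has a pole of order exactly $m_k$. So $q$ is regular at $\la_k$ if and only
if \eqref{quant} holds there.

Regularity at $\la_k$ spreads to all of $\la_k+\Lambda$. In \eqref{cramer},
$\phi_-=-\xi\tilde\psi_-$ is entire and $\psi_+(\la_k)\neq0$, so $q$ is regular at
$\la_k+\ii\om_1$. By \eqref{B1}, it is regular on the row $\la_k+\ii\om_1\Z$. Next,
$\widetilde W[G_+,q]=-\xi\,y_-\widetilde W[G_+,G_-]$ is entire by \eqref{WFG}, and
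$G_+$ has no zero on that row. So $q$ is regular on the row shifted by $\ii\om_2$,
and by \eqref{B2} on all rows. Thus $q$ is entire if and only if \eqref{quant}
holds.

\paragraph{Step 4: an entire function $P_+q_++P_-q_-$ with elliptic $P_\pm$ is
tempered.}
Here we do not assume $\de=\tilde\de$. Remove from $\Cx$ a $\Lambda$-periodic
family of small disjoint discs around $\de+\Lambda$, $\tilde\de+\Lambda$ and the
poles of $P_\pm$. By \eqref{normal} and \eqref{tdelta},
\[
y_\pm^\mp=a_\mp\,y_\pm-b_\mp^\pm\,y_\pm^\pm ,
\]
and the coefficients are bounded for $|z|^{\pm1}\ge1$. Iterating, we see that
outside the discs $y_\pm$ is bounded by a power of $|z|$ as $z^{\pm1}\to\infty$.
The duals $\tilde y_\pm$ obey the same bound as $w^{\pm1}\to\infty$. Now
\[
q_\pm=e_\pm\,y_\pm\,\tilde\psi_\pm,\qquad
q_+=e_+\psi_+\tilde y_+\,\frac{\tilde\theta_{\tilde\de}}{\theta_\de},\qquad
q_-=e_-\psi_-\tilde y_-\,\frac{h\,\tilde\theta_{\tilde\de}}{\tilde h\,\theta_\de}.
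\]
By \eqref{jacobi}, $\tilde\theta_{\tilde\de}/\theta_\de$ is an elliptic function
times a tempered Gaussian. In a strip around $\mathbb L$, the first formula gives
$q_\pm=O(\ee^{C|x|})$ as $x\to\pm\infty$. The other two give the same bound as
$x\to\mp\infty$. This bounds $P_+q_++P_-q_-$ outside the discs, and the maximum
principle bounds it inside. Steps 1--4 prove the first part of the result.

\paragraph{Step 5: the Bethe equations.}
With separating contours we may take $\la_k=\de_k$. By \eqref{v},
\[
q_+=\frac{e_+\,\vu(\la)\,\tilde v_\uparrow(\la)}{\prod_\ell\mathcal S(\la-\de_\ell)},
\qquad
q_-=\frac{e_-\,\vd(\la-\ii\om_1)\,\tilde v_\downarrow(\la-\ii\om_2)}
{\prod_\ell\mathcal S(\de_\ell-\la)} .
\]
Near $\de_k$ we have $z\in U$ and $z/p\notin\overline U$, so
$\vu/\vd^-=\ee^{\cI}$, and likewise for the duals. Also
\[
\frac{e_+}{e_-}=\exp\Big\{\frac{\pi N}{\om_1\om_2}
\big(2\ii\kappa\la-\ii\epsilon\la^2-\Omega\la\big)\Big\},\qquad
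\frac{\mathcal S(-u)}{\mathcal S(u)}=\ee^{\pi\Omega u/(\om_1\om_2)}\,
\frac{\varpi(-u+\ii\Omega/2)}{\varpi(u+\ii\Omega/2)} .
\]
Using \eqref{sum}, we find that near $\de_k$ the function
$\ee^{\Omega p_0/2}q_+/q_-$ equals the left side of \eqref{bethe} with $\de_k$
replaced by $\la$. For $m_k=1$ this turns \eqref{quant} into \eqref{bethe}. For
$m_k>1$, the first $m_k-1$ derivatives of this function must also vanish at
$\de_k$. \hfill$\square$

\section{From the integral equations back to the Baxter equations}
\label{sec:converse}

We now start from the NLIE, with no transfer matrix given.

\begin{quote}\itshape
Let $\de$ obey \eqref{sum}, and let \eqref{NLIE} have a solution on a contour
adapted to $\de$. Define $\psi_\pm$ by \eqref{v}. Then $\psi_\pm$ are the power
series of Subsection~\ref{sec:basis} for a unique polynomial $t_\tau$ of the form
\eqref{tq}, resp.\ \eqref{t2}, constraint included. They satisfy \eqref{Wr}, and
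the contour is separating. The same holds for the dual NLIE.
\end{quote}

Consequently, solutions of the two NLIE give polynomials
$t_\tau,\tilde t_{\tilde\tau}$ and solutions $q_\pm$ of their Baxter equations. If
$\de=\tilde\de$ and the Bethe equations hold, then $q_+-\xi q_-$ is entire and
tempered. By Section~\ref{sec:solution}, every tempered solution whose data admit
separating contours is obtained in this way, up to a constant.

For the proof, note that \eqref{NLIE} makes $Y$, hence $\ln\cV$, holomorphic near
$\cC$. By deforming the contour in \eqref{cauchy}, we continue $\vu$ and $\vd$
slightly across $\partial U$, where their product is $\cV$. The NLIE then gives
\eqref{Wv}, that is \eqref{Wr}, near $\partial U$.

By \eqref{v}, $\psi_+$ is holomorphic and zero-free on $\overline U$, and so is
$\psi_-^+$ on $\mathbb P^1\setminus U$. Write \eqref{Wr} in the two forms
\[
\psi_+=\frac{\theta_\de+r\,\psi_+^+\psi_-}{\psi_-^+},\qquad
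\psi_-^+=\frac{\theta_\de+r\,\psi_+^+\psi_-}{\psi_+}.
\]
Used outside $U$, the first form continues $\psi_+$ holomorphically to $p^{-1}U$,
then to $p^{-2}U$, and so to all of $\Cx$. Used inside $U$, the second continues
$\psi_-$ to $\mathbb P^1\setminus\{0\}$ in the same way. Now \eqref{Wr} holds on
$\Cx^*$, so the left side of \eqref{key} vanishes. This means that
\[
a_+:=\frac{\psi_+^-+b_+\psi_+^+}{\psi_+}
=\frac{\psi_-^++b_-\psi_-^-}{h\,\psi_-}.
\]
The first quotient is holomorphic in $U$. The second is holomorphic on
$\Cx\setminus U$ and is $O(z^N)$ at infinity. By Liouville's theorem $a_+$ is a
polynomial of degree at most $N$. Evaluating the first quotient at $0$, and $h$
times the second at $\infty$, gives \eqref{ends}; in particular the degree is $N$.
So $t_\tau=\mu_+a_+$ has the required form, and $\psi_\pm$ solve \eqref{normal}.
\hfill$\square$

\section{Reconstruction of the spectrum}\label{sec:spectrum}

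Put $f_k(\la)=\ee^{-2\pi k\la/\om_2}$.

\begin{quote}\itshape
In the setting of Subsection~\ref{sec:nlie} or of Section~\ref{sec:converse}, and
for $1\le k\le N-1$,
\begin{equation}\label{newton}
\sum_{j=1}^Nf_k(\tau_j)=\sum_{j=1}^Nf_k(\de_j)
-\int_{\cC}\Big\{f_k'\Big(s-\frac{\ii\om_1}2\Big)
-f_k'\Big(s+\frac{\ii\om_1}2\Big)\Big\}\ln\cV(s)\,\frac{\dd s}{2\ii\pi}.
\end{equation}
The dual formula is obtained by exchanging $\om_1$ and $\om_2$.
\end{quote}

Together with the constraints in \eqref{tq}--\eqref{t2}, these power sums determine
$t_\tau$ and $\tilde t_{\tilde\tau}$. In contrast with \cite[\S5]{BKP}, nothing is
assumed about the position of the roots.

Inserting \eqref{v} in the upper equation \eqref{normal} gives, as $z\to0$,
\[
\frac{t_\tau}{t_\de}=\frac{\vu^-}{\vu}
+\frac{\rho^{\om_1}}{t_\de t_\de^+}\,\frac{\vu^+}{\vu}
=\ee^{\Phi^--\Phi}+O(z^N).
\]
Take logarithms and compare the coefficients of $z^k$, using \eqref{cauchy}:
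\[
\sum_j\big(f_k(\tau_j)-f_k(\de_j)\big)
=k(1-p^{-k})\oint_{\partial U}\zeta^{-k}\ln\cV\,\frac{\dd\zeta}{2\ii\pi\zeta}.
\]
This is \eqref{newton}. For the dual formula, use the lower equation as
$w\to\infty$. It gives
$\tilde t_{\tilde\tau}/\tilde t_{\tilde\de}
=\ee^{\tilde\Phi(w/\tilde p)-\tilde\Phi(w)}+O(w^{-N})$. The coefficient of $w^{-k}$
in the logarithm shows that the difference of the power sums is
$k(\tilde p^{\,k}-1)\oint\zeta^k\ln\tilde\cV\,\dd\zeta/(2\ii\pi\zeta)$, as
required. \hfill$\square$

\section*{Conclusion}

For both chains, the tempered solutions of the Baxter equations are described by
$\de=\tilde\de$ and $N$ Bethe equations. The NLIE, its converse and the formula for
the spectrum all follow from the Wronskian relation \eqref{Wr}. As in \cite{BKP},
we started from the Baxter equations and assumed $|p|<1$. We have not derived the
growth condition from the Hilbert space formulation of the models.

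\appendix

\section{Existence of separating contours}\label{app:contour}

Work on the cylinder $\Cx/\ii\om_2\Z$. Let $A_+$ consist of the zeroes of
$\psi_-^+$ and the points $\de_k$, with all their translates by $\ii n\om_1$,
$n\ge0$. Let $A_-$ consist of the zeroes of $\psi_+$ and the points
$\de_k-\ii\om_1$, with all their translates by $-\ii n\om_1$, $n\ge0$.
\emph{A separating contour exists if and only if $A_+\cap A_-=\emptyset$.}

The condition is necessary because $p\overline U\subset U$ places $A_+$ inside $U$
and $A_-$ outside. Conversely, write $\la=\ii X\om_1+\ii X'\om_2$, with $X'$ taken
modulo $1$. For some $X_0$ we have $X>-X_0$ on $A_+$ and $X<X_0$ on $A_-$. Only
finitely many points of $A_\pm$ have $|X|\le X_0$. Add to $X'$ a smooth
$1$-periodic function of $X$, chosen so that two of these points have the same $X'$
only if they differ by a multiple of $\ii\om_1$. On each line $X'=\text{const}$ the
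points of $A_+$ then lie above those of $A_-$. So a smooth graph $X=f(X')$ with
$|f|<X_0$ passes between the two sets. It is disjoint from its translates by
$\pm\ii\om_1$, and can be taken as $\partial U$.

When $A_+$ and $A_-$ meet, the integrals in \eqref{bethe} are not defined by this
construction, here or in \cite{BKP}. Condition \eqref{quant} still applies.

\section{Entire solutions which are not tempered}\label{app:counter}

This appendix is not used in the proofs above. It shows that the growth condition
cannot be dropped.

\subsection{The Toda$_2$ chain}

Let $\tau,\tilde\tau$ be \emph{any} roots obeying the constraints. By \eqref{e},
the function $e_+\varphi$ solves \eqref{B1} if and only if
\[
\chi^{-1}a_-\,\varphi=\varphi^++\chi^{-1}\varphi^- .
\]
This is the lower equation \eqref{normal} with coefficients $a_-/\chi$ and
$1/\chi$. They satisfy \eqref{ends}, and $1/\chi\notin p^\Z$. So there is a
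solution $\varphi\not\equiv0$ which is entire in $1/z$. Then
\[
q_0=g^{-\ii N\la}\,\varphi(z)\,\tilde\psi_+(w)
\]
is an entire solution of \eqref{B1}--\eqref{B2}. It is even self-dual, since up to
normalisation the series $\varphi$ and $\tilde\psi_+$ are exchanged by
$\om_1\leftrightarrow\om_2$.

Since $q_0=\varphi G_+$, we have $\widetilde W[G_+,q_0]=0$. For $C_+q_++C_-q_-$
this Wronskian vanishes only if $C_-=0$, and $q_+$ is not entire. So $q_0$ is not
of that form. By Steps 1 and 4 it is not tempered, and it is not a combination of
$q_\pm$ with elliptic coefficients.

\subsection{The $q$-Toda chain}

We use Atiyah's classification \cite{At} of indecomposable rank two bundles on an
elliptic curve. In odd degree, such a bundle is determined by its determinant. In
even degree, it is a line bundle tensored with the non-split extension of
$\mathcal O$ by $\mathcal O$.

For $Q=q/e_+$, equation \eqref{B1} becomes $a_-Q=Q^-+b_-^+Q^+$, and \eqref{B2}
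becomes the equation for $\tilde\psi_+$. Let $A(z)$ and $\tilde A(w)$ be the
companion matrices of these two recurrences. The assignment
$M=\big(Q(\la+\ii j\om_1+\ii k\om_2)\big)_{j,k=0,1}$ identifies entire solutions
with entire matrices such that
\[
M(\la+\ii\om_1)=A\,M,\qquad M(\la+\ii\om_2)=M\,\tilde A^{T}.
\]
These are the homomorphisms $E'\to E$ between the bundles on $\Cx/\Lambda$ with
multipliers $(1,(\tilde A^{T})^{-1})$ and $(A,1)$. By \eqref{e}, the zero-free
function $1/\big(e_+(\la)e_+(\la+\ii\Omega)\big)$ has the multipliers
$(\det A,\det\tilde A)$. So $\det E'\cong\det E$. The degree is $-N$, because
$\det A$ is a constant times $z^N$.

Let $N$ be odd. If both bundles are indecomposable, they are isomorphic. Otherwise
$E$ has a line summand of degree $>-N/2$, or $E'$ has one of degree $<-N/2$, and
Riemann--Roch gives a non-zero homomorphism. So a non-zero entire solution exists
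for all $\tau,\tilde\tau$. As the coupling is switched off, $\psi_\pm$ tend to
$p$-products, so that $\de\to\tau$ and $\tilde\de\to\tilde\tau$. For $N\ge3$ there
are therefore entire solutions with $\de\neq\tilde\de$.

Let $N$ be even, and suppose that a non-zero tempered solution exists. Up to a
zero-free factor, its $\det M$ is the product of the two Wronskians \eqref{WFG}, so
$\det M\not\equiv0$. By the classification, $E$ has a non-scalar endomorphism.
Composing it with $M$ gives a second, independent entire solution, which cannot be
tempered.

\end{document}
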